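\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Optimal strong approximation in the\\ functional combinatorial central limit theorem}
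\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partial sum process of Hoeffding's combinatorial statistic is coupled with
the Gaussian process that has the same covariances. For every matrix $a$ and
every $p\ge2$, the largest discrepancy can be made to have $L^p$ norm at most
$Cp\,(n^{-1}\sum|a(i,j)|^p)^{1/p}$, which is best possible up to the universal
constant $C$. It follows that the L\'evy--Prokhorov distance is at most of the
order of the fourth root of the Lyapounov ratio, that bounded matrices admit a
Koml\'os--Major--Tusn\'ady coupling with error $O(\log n)$, and that
Lindeberg's condition is necessary and sufficient in the functional limit
theorem of Barbour and Janson.
\end{abstract}

\noindent{\it Keywords:} combinatorial central limit theorem; strong
approximation; Gaussian process; monotone expander; permutation tableau

\section{Introduction}
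Let $a=(a(i,j))$ be a real $n\times n$ matrix, $n\ge2$, and let $\pi$ be a
uniform random permutation of $[n]:=\{1,\dots,n\}$. Hoeffding (1951) gave
conditions for $\sum_ia(i,\pi(i))$ to be asymptotically normal, and
Bolthausen (1984) bounded the error by a Lyapounov ratio. Our subject is the
whole path of partial sums. Subtracting the row means, we assume throughout
that $\sum_ja(i,j)=0$ for each $i$, and set
\[
 X:=(a(i,\pi(i)))_{i\le n},\qquad S_k:=X_1+\dots+X_k .
\]
The covariance matrix of $X$ is
\begin{equation}\label{Sigma}
 \Sigma=\frac n{n-1}\bigl(V-n^{-2}aa\T\bigr),\qquad
 V:=\diag(v_i),\quad v_i:=\frac1n\sum_ja(i,j)^2 .
\end{equation}
Let $S_k^*$ be the partial sums of a centred Gaussian vector with covariance
$\Sigma$. Given a normalization $s(a)>0$, write
$Y(t):=S_{\lfloor nt\rfloor}/s(a)$ and $Z(t):=S^*_{\lfloor nt\rfloor}/s(a)$,
$0\le t\le1$, and define
\[
 L_p:=\frac1n\sum_{i,j}|a(i,j)|^p,\qquad \Lambda_p:=L_p/s(a)^p .
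\]

Barbour and Janson (2009), cited below as [BJ], showed that
$|\E g(Y)-\E g(Z)|=O(\Lambda_3)$ for functionals $g$ with a Lipschitz second
derivative. They deduced a functional limit theorem when the covariances
converge and $\Lambda_3\log^2n\to0$. Kasprzak (2020) extended this to matrices
with independent random entries. Smooth functionals do not include the maximum
of the path, or indicators of events. The smoothing inequality of Barbour, Ross
and Zheng (2024) reaches these, and replaces the logarithmic condition by
tightness, but it loses much of the rate.

For independent summands, the best possible results come from couplings.
Koml\'os, Major and Tusn\'ady (1975, 1976) obtained an error $O(\log n)$, and
Sakhanenko (1984, 1985) proved exponential and moment inequalities for
summands that need not be identically distributed. For permutations, the
logarithmic couplings that we know of concern sampling without replacement,
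$a(i,j)=c(j)$. Chatterjee (2012) treats populations with two values, and
Bhattacharjee and Goldstein (2016) treat certain populations with finitely many
values.

In this paper, we prove Sakhanenko's moment inequality for an arbitrary matrix.
Put $\Delta:=\max_k|S_k-S_k^*|$. Theorem~\ref{main} states that, for each
$p\ge2$, there is a coupling with
\begin{equation}\label{mainbound}
 (\E\Delta^p)^{1/p}\le Cp\,L_p^{1/p},
\end{equation}
where $C$ is universal. Three consequences follow. In Theorem~\ref{limit}, the
condition $\Lambda_3\log^2n\to0$ of [BJ] is replaced by Lindeberg's condition,
which is also shown to be necessary. In Corollary~\ref{prokhorov}, the
L\'evy--Prokhorov distance between $Y$ and $Z$ is bounded by
$C\Lambda_3^{1/4}$. In Theorem~\ref{kmt}, a single coupling is found for which
\begin{equation}\label{kmttail}
 \pr\bigl[\Delta>C\max_{i,j}|a(i,j)|\,(\log n+x)\bigr]\le e^{-x}
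 \qquad\text{for all }x\ge0 .
\end{equation}
None of these orders can be improved (Remark~\ref{sharp}). The results concern
stronger metrics than that of [BJ], and do not contain their $O(\Lambda_3)$
bound for smooth functionals. In Section~\ref{tableaux}, we return to their
example of permutation tableaux.

The proof starts from the fact that, if the rows are matched in pairs, the
order of the two columns within each pair is a random sign. For a monotone
matching, these signs drive a planar random walk, which we make Gaussian one
step at a time. Choosing the matching inside a monotone expander of Bourgain
and Yehudayoff (2013) then produces a Gaussian component whose covariance is
comparable to $\Sigma$. This component smooths the remaining randomness, which
is removed by further matchings. The stepwise replacement is Lindeberg's idea.
Grouping the summands by size, and smoothing with summands that are already
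Gaussian, go back to Sakhanenko. Transport along a Gaussian interpolation was
used by Otto and Villani (2000), and in central limit theorems by Bonis (2020).
For related dimension-free estimates for independent vectors, see Eldan,
Mikulincer and Zhai (2020) and Fang, Su, Wang and Wang (2026).

We write $C$ and $c$ for positive universal constants, $|\cdot|$ for Euclidean
norms, $\|\cdot\|_q$ for $L^q$ norms, $\preceq$ for the order of quadratic
forms, and $|\theta|_B^2:=\theta\T B\theta$. The letters $\e$ and $g$, with
subscripts, denote independent random signs and standard normal variables. On
$\R^n$, let $\|x\|_*:=\max_k|x_1+\dots+x_k|$, and let $W_p(U,U')$ be the
infimum of $\bigl\|\|U-U'\|_*\bigr\|_p$ over all couplings. The symbol $N(B)$
denotes a centred Gaussian vector with covariance $B$, independent of all else;
if $B$ is random, this is meant conditionally. By the inequalities of Jensen
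and Doob,
\begin{equation}\label{doob}
 \bigl\|\|N(B)\|_*\bigr\|_q\le C\Bigl(q\sum w_i\Bigr)^{1/2}
 \qquad\text{if } B\preceq\diag(w_i),\ q\ge2 .
\end{equation}
A distance \emph{given} a finite $\sigma$-field $\cF$ is one in which the
coupling is made separately on each atom of $\cF$, the norms being then taken
unconditionally. All these distances satisfy the triangle inequality, by
gluing. They do not increase if the same independent vector, or the same
$\cF$-measurable vector, is added to both sides.

\section{Random signs and matchings}
In this section $n\ge n_0$, a large universal constant. A \emph{matching} is a
set of disjoint pairs from $[n]$. We begin with a moment inequality.

\begin{lemma}\label{moments}
Let $M$ be a matching, and for $e=\{i,i'\}\in M$ let $f_e$ be a function of
$(\pi(i),\pi(i'))$. Put $F:=\sum_e(f_e-\E f_e)$ and
$[f]_s:=(\sum_e\E|f_e|^s)^{1/s}$. Then, for $q\ge2$,
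\begin{equation}\label{ros}
 \|F\|_q\le C\bigl(\sqrt q\,[f]_2+q[f]_q\bigr).
\end{equation}
If $|f_e|\le\la$ and $[f]_2^2\le\la^2q2^{-m}$ for some $m\ge0$, then
\begin{equation}\label{bennett}
 \|F\|_q\le C\la q/(m+1).
\end{equation}
The same bounds hold for sums of the form $\sum_if_i(\pi(i))$.
\end{lemma}

\begin{proof}
Splitting $M$ in three, we may assume that $|M|\le n/4$. Reveal $\pi$ on the
pairs $e_1,e_2,\dots$ in turn, and suppose that $e_l$ receives the columns
$(J,J')$. The conditional mean of a later term is its average over ordered
pairs of unused columns. It equals a quantity known before step $l$, less a
normalized sum over the pairs containing $J$ or $J'$. Hence the $l$-th
martingale difference of $F$ is $d_l=\phi_l-\E(\phi_l\mid\text{past})$, where
\[
 |\phi_l|\le|f_{e_l}(J,J')|+\frac C{n^2}\sum_{e}\sum_{w\in\{J,J'\}}
 \sum_{j\ne w}\bigl(|f_e(w,j)|+|f_e(j,w)|\bigr).
\]
The conditional law of $(J,J')$ is at most $C$ times its unconditional law. So
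Jensen's inequality gives $\sum_l\E(|d_l|^s\mid\text{past})\le C^s[f]_s^s$ for
$s\ge2$. Now \eqref{ros} follows from the martingale inequality
\[
 \Bigl\|\sum d_l\Bigr\|_q\le
 C\sqrt q\,\Bigl\|\Bigl(\sum\E(d_l^2\mid\text{past})\Bigr)^{1/2}\Bigr\|_q
 +Cq\bigl\|\max|d_l|\bigr\|_q
\]
of Pinelis (1994, Theorem 4.1). If $|f_e|\le\la$, then $|d_l|\le C_1\la$, and so
$\E e^{\pm uF}\le\exp\{Cu^2[f]_2^2e^{C_1u\la}\}$ for $u>0$. Under the stated
condition, this is at most $e^{Cq}$ for $u=(m+1)/(2C_1\la)$, and
\eqref{bennett} follows from $|F|^q\le(q/u)^qe^{u|F|}$. For the last
assertion, split the rows into three sets of size at most $n/2$, and within
each sum give every row an unused partner.
\end{proof}

Since $y^{1/q}\le1+y/q$, inequality \eqref{ros} implies that
\begin{equation}\label{positive}
 \Bigl\|\sum f_e\Bigr\|_q\le C\Bigl(\sum\E f_e+qh\Bigr)
 \qquad\text{if } 0\le f_e\le h .
\end{equation}

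The next lemma changes the coefficients of a sum of signs, in the presence of
Gaussian noise that keeps the total covariance fixed.

\begin{lemma}\label{path}
Let $B$ be positive definite, and let $\alpha\le\alpha_0<1$. Suppose that two
matrices $H_0,H_1$ of the same size satisfy $H_sH_s\T\preceq\alpha^2B$, and
that $h\T B^{-1}h\le\nu$ for each of their columns $h$. Then the vectors
$U_s:=H_s\e+N(B-H_sH_s\T)$, $s=0,1$, can be coupled so that, for all $b$ and
all $q\ge2$,
\[
 \|\ip b{U_1-U_0}\|_q\le
 C(\alpha_0)\,\alpha\sqrt q\,\min(1,q\nu)\,|(H_1-H_0)\T b| .
\]
\end{lemma}

\begin{proof}
We may assume that $\nu\le\alpha^2$. By convexity, the hypotheses hold for
$H_s:=(1-s)H_0+sH_1$, $0\le s\le1$. Let $h_l$ be the columns of $H_s$, and put
$B_s:=B-H_sH_s\T\succeq(1-\alpha_0^2)B$. Write $U_s=H_s\e+B_s^{1/2}\zeta$, with
$\zeta$ standard Gaussian, and define $\xi_l:=\ip{B_s^{-1/2}h_l}\zeta$ and
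$\nu_l:=h_l\T B_s^{-1}h_l\le C\nu$. Gaussian integration by parts gives, for
smooth $f$ of compact support,
\[
 \frac d{ds}\E f(U_s)=\E\Bigl\langle\nabla f(U_s),\sum_l(\e_l-\xi_l)\dot h_l\Bigr\rangle .
\]
Given $U_s$ and the signs other than $\e_l$, the quantity
$y_l:=\xi_l+\e_l\nu_l$ is known, and $\e_l$ has mean $\tanh y_l$. Thus
$\e_l-\xi_l$ may be replaced by $F_l(y_l)$, where
$F_l(y):=(1+\nu_l)\tanh y-y$. The laws of $U_s$ therefore solve the continuity
equation with the square integrable velocity
$w_s(U_s):=\E(\sum_lF_l(y_l)\dot h_l\mid U_s)$. By the superposition principle
(Ambrosio, Gigli and Savar\'e 2008, Theorem 8.2.1), the $U_s$ can be realized
together, with $U_1-U_0=\int_0^1w_s(U_s)\,ds$. It is thus enough to bound
$\|\sum_lc_lF_l(y_l)\|_q$, where $c_l:=\ip b{\dot h_l}$.

We have $|F_l'(y)|\le\nu_l+\min(1,y^2)$, so that
$\|F_l'(y_l)\|_q\le C\min(1,q\nu)$. The gradient of the sum with respect to
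$\zeta$ is $B_s^{-1/2}H_s(c_lF_l'(y_l))_l$, and $B_s^{-1/2}H_s$ has operator
norm at most $C\alpha$. Apply the inequality
$\|f(\zeta)-\E f(\zeta)\|_q\le C\sqrt q\,\||\nabla f(\zeta)|\|_q$ (Pisier 1986)
conditionally on the signs. With Minkowski's inequality, it shows that the sum
differs from its conditional mean by at most
$C\alpha\sqrt q\min(1,q\nu)|(c_l)|$ in $L^q$. Since $F_l$ is odd, the
conditional mean is $\sum_lc_l\e_l\,\E F_l(\xi_l+\nu_l)$, and
$|\E F_l(\xi_l+\nu_l)|\le C\nu^2$. By Khintchine's inequality, its norm is at
most $C\sqrt q\,\nu^2|(c_l)|$, which is no larger in order.
\end{proof}

We use this to couple a planar random walk. The steps may be degenerate, in the
sense that long stretches of them may be nearly parallel.

\begin{lemma}\label{walk}
Suppose that $z_1,\dots,z_m\in\R^2$ satisfy $\frac12<|z_l|_\infty\le1$. Then
$(\e_l)$ and $(g_l)$ can be coupled so that
$\bigl\|\,|\sum_{l\le k}(\e_l-g_l)z_l|\,\bigr\|_q\le Cq$ for all $k\le m$ and
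$q\ge2$.
\end{lemma}

\begin{proof}
Treating two subsequences separately, we may assume that the first coordinate
of each $z_l$ has modulus in $(\frac12,1]$. For $x\in\R^m$, put
$\sigma_k(x):=\sum_{l\le k}x_lz_l$. We first construct, for each integer
$K\ge1$, vectors $x_i^K$ supported on $\{i+1,\dots,m\}$, vanishing if $K\ge m$,
such that
\begin{equation}\label{spread}
 |x_i^K|^2\le64/K,\qquad \sum_i|\sigma_k(e_i-x_i^K)|\le CK\quad\text{for all }k.
\end{equation}

Given numbers $w_1,\dots,w_m$, group the indices with $w_i\ne0$ according to
the interval $(2^{r-1},2^r]$ that contains $|w_i|$. If $i$ has at least $K$
successors in its group, put $Q_{il}:=w_i/(Kw_l)$ for the first $K$ of them.
All other entries of $Q$ are zero. The rows and columns of $Q$ have $\ell^1$
norm at most $2$, so $Q$ has operator norm at most $2$. Its rows have Euclidean
norm at most $2/\sqrt K$. Moreover,
\begin{equation}\label{queue}
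 \sum_i\Bigl|w_i\one_{\{i\le k\}}-\sum_{l\le k}Q_{il}w_l\Bigr|\le4K\max|w_i|,
\end{equation}
because only the last $K$ members of each group in $[1,k]$ contribute, each at
most $|w_i|$.

Construct $Q$ from the first coordinates of the $z_l$, which form a single
group, and put $y_i:=e_i-\sum_lQ_{il}e_l$. For $i\le m-K$, we have
$\sigma_m(y_i)=(0,w_i')$ with $|w_i'|\le3$; for other $i$, put $w_i':=0$. Then
$\sigma_k(y_i)=(0,w_i')\one_{\{i\le k\}}+\rho_{ik}$, where $|\rho_{ik}|\le C$,
and $\rho_{ik}=0$ unless $k-K<i\le k$. Now construct $Q'$ from $w'$, and define
$x_i^K$ by
\[
 e_i-x_i^K:=y_i-\sum_lQ'_{il}y_l .
\]
Then $|x_i^K|\le2/\sqrt K+3\cdot2/\sqrt K$. The second bound in \eqref{spread}
follows from \eqref{queue} for $Q'$, from the bound on the column sums of $Q'$,
and from $\sum_i|\rho_{ik}|\le CK$.

We now replace $\e_i$ by $g_i$, for $i=m,m-1,\dots,1$ in that order. At step
$i$, the coordinates $l>i$ form a standard Gaussian vector $\zeta$. Put
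$x:=x_i^{128}$, and first replace $\e_ie_i+\zeta$ by $\e_ix+\zeta$. Next, apply
Lemma~\ref{path} with $B=I+xx\T$ to the single columns $x_i^K$ and $x_i^{2K}$,
for $K=128,256,\dots$, taking $\alpha^2=\nu=64/K$. This ends at a vector with
the law of $N(B)$, which we write as $g_ix+\zeta'$ and replace by
$g_ie_i+\zeta'$. The change in $\sigma_k$ during step $i$ has $L^q$ norm at most
\[
 C\sqrt q\,|\sigma_k(e_i-x)|+C\sum_K\sqrt{q/K}\,\min(1,q/K)\,
 |\sigma_k(x_i^K-x_i^{2K})| ,
\]
the sum being over dyadic $K$. Glue the steps together, and sum over $i$ using
\eqref{spread}. The total is at most
$C\sqrt q+C\sum_K\sqrt{qK}\min(1,q/K)\le Cq$.
\end{proof}

Call a matching \emph{monotone} if its pairs can be listed as
$(i_1,i_1'),(i_2,i_2'),\dots$, with both $(i_l)$ and $(i_l')$ increasing. Let
$P_M$ be the orthogonal projection of $\R^n$ that averages the two coordinates
in each pair of $M$.

\begin{lemma}\label{expander}
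There is a union $\cE$ of $d\le C$ monotone matchings $M_1,\dots,M_d$, no two
of which share a pair, such that
\begin{equation}\label{poincare}
 \sum_{\{i,i'\}\in\cE}(x_i-x_{i'})^2\ge c|x|^2\qquad\text{whenever }\sum x_i=0 .
\end{equation}
There is also a product of at most $C$ of the projections $P_{M_l}$, called a
\emph{round}, that reduces the norm of each such $x$ by a factor of at least~$2$.
\end{lemma}

\begin{proof}
Bourgain and Yehudayoff (2013) prove that, for all sufficiently large $n$,
there are at most $C$ strictly increasing partial maps $\psi$ from $[n]$ to
$[n]$ such that $|\bigcup_\psi\psi(F)|\ge(1+c)|F|$ whenever $|F|\le n/2$. For
each map, the edges $\{i,\psi(i)\}$ with $\psi(i)\ne i$ form disjoint paths,
and so split into two monotone matchings. Discard repeated edges. The resulting
graph has bounded degree and expands, so \eqref{poincare} is the discrete
Cheeger inequality (Alon 1986).

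Put $x^l:=P_{M_l}\cdots P_{M_1}x$ and
$\gamma^2:=|x|^2-|x^d|^2=\sum_l|x^l-x^{l-1}|^2$. Then
$|(I-P_{M_l})x|\le|x^l-x^{l-1}|+|x^{l-1}-x|\le d\gamma$. Hence
\eqref{poincare} gives $\gamma^2\ge c|x|^2$, and a bounded power of
$P_{M_d}\cdots P_{M_1}$ is a round.
\end{proof}

\section{The pre-limiting approximation}
We can now prove \eqref{mainbound}.

\begin{theorem}\label{main}
There is a universal constant $C$ such that, for every $n\times n$ matrix $a$
with zero row sums and every $p\ge2$,
\[
 W_p(X,N(\Sigma))\le Cp\,L_p^{1/p}.
\]
\end{theorem}

We work with arrays $A(i,j)$ of vectors, and call an array \emph{centred} if
all its row and column sums vanish. Put
\[
 X(A):=\sum_iA(i,\pi(i)),\qquad X^*(A):=(n-1)^{-1/2}\sum_{i,j}g_{ij}A(i,j).
\]
If $A$ is centred, these vectors both have mean zero and covariance
$(n-1)^{-1}\sum A(i,j)A(i,j)\T$. Any array can be centred by subtracting its
row and column means and adding back its overall mean; this changes $X(A)$ only
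by subtracting its expectation. Centring the array $a(i,j)e_i$ thus represents
both $X$ and $N(\Sigma)$ linearly in $a$.

The theorem is trivial for $n<n_0$. For larger $n$, scale so that $L_p=1$, and
split $a$ into the row-centred versions of $a\one_{\{|a|\le1\}}$ and
$a\one_{\{|a|>1\}}$. We have $n^{-1}\sum|a|^s\one_{\{|a|>1\}}\le1$ for
$s\le p$. Hence the second part contributes at most $Cp$ to $W_p$, by
\eqref{ros} applied to absolute values and by \eqref{doob}. Dividing the first
part by $2$, we may assume from now on that
\[
 a\ne0,\qquad |a(i,j)|\le1,\qquad L_p\le1 ,
\]
and we must show that $W_p(X,N(\Sigma))\le Cp$.

For $r\ge0$, let $\la_r:=2^{-r}$ and $q_r:=(r+1)p$. An entry is of
\emph{class} $r$ if $\la_r/2<|a(i,j)|\le\la_r$. Then
\begin{equation}\label{count}
 n^{-1}\#\{(i,j):|a(i,j)|>\la_r/2\}\le2^{q_r}.
\end{equation}
We give each class its own time axis. Let $\cU$ have an orthonormal basis
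$e_{ri}$, with $i\in[n]$ and $r$ ranging over the non-empty classes, and put
$\Pi e_{ri}:=e_i$. Let $A^\circ(i,j):=a(i,j)e_{ri}$ if the entry is of class
$r$, and $0$ if the entry vanishes. Let $\tilde A$ be the centred version of
$A^\circ$, so that $\Pi X(\tilde A)=X$. Write $v_{ri}$ for the contribution of
class $r$ to $v_i$, and $\tilde V:=\diag(v_{ri})$. Then
$\tilde\Sigma:=\cov X(\tilde A)\preceq2\tilde V$.

For each $r$, cut $[n]$ greedily into intervals, called \emph{cells}, whose mass
$\sum v_{ri}$ lies in $[\la_r^2,2\la_r^2)$. There may be one last, incomplete
cell of smaller mass. By \eqref{count}, the total mass is at most
$\la_r^2\min(n,2^{q_r})$, so there are at most $2^{q_r}+1$ cells. Finally, put
$\theta^{rk}:=\sum_{i\le k}e_{ri}$.

The next lemma separates the problem into scales. For a vector $x$ in
$\bigoplus_t\cH_t$, we write $x_t$, $x_{<t}$, and so on, for its projections.

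\begin{lemma}\label{graded}
There are a Euclidean space $\cH=\bigoplus_{t=0}^J\cH_t$, a linear map
$\Psi\colon\cH\to\cU$ and a centred $\cH$-valued array $A$ such that, with
$\Theta:=\Pi\Psi$,
\[
 \Psi A=\tilde A,\qquad \cov X(A)\preceq I,\qquad
 \Psi\Psi\T\preceq3\tilde V,\qquad \Theta\Theta\T\preceq3\Sigma .
\]
Furthermore, for each $b=b^{rk}:=\Psi\T\theta^{rk}$ and each entry $x=A(i,j)$,
\begin{gather}
 |b_{\le t}|^2\le C\la_r^2\,2^{\min(t,q_r)}\quad(t\ge0),\label{bsize}\\
 |x_t|^2\le C2^{-t}\quad(t\ge1),\qquad
 |\ip b{x_{\le t}}|\le C\la_r\quad(t\ge0).\label{regular}
\end{gather}
\end{lemma}

\begin{proof}
The non-negative definite matrix $n^{-2}V^{-1/2}aa\T V^{-1/2}$ has trace at
most $1$; rows with $v_i=0$ are ignored here. So all but its largest eigenvalue
are at most $1/2$. By \eqref{Sigma}, there is therefore an $\ell\in\R^n$ with
$|\theta|_\Sigma^2\ge\frac12\min_\beta|\theta-\beta\ell|_V^2$ for all
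$\theta\in\R^n$. Define forms on $\cU$ by
\[
 |\theta|_{\Sigma'}^2:=\min_\beta\sum_{r,i}v_{ri}(\theta_{ri}-\beta\ell_i)^2,
 \qquad \Gamma:=\tilde\Sigma+\Sigma' .
\]
Then $\Gamma\preceq3\tilde V$ and $\Pi\Gamma\Pi\T\preceq3\Sigma$. On a subspace
$\mathcal K$ of codimension at most one, $|\theta|_{\Sigma'}=|\theta|_{\tilde V}$.

Take $J$ with $2^J\ge n$. For $1\le t\le J$, group the complete cells of each
class, from the left, into \emph{$t$-blocks} of $2^t$ cells, as far as this is
possible. Let $\bar\theta_{ri}$ be the $v$-weighted mean of $\theta$ over the
$t$-block containing $(r,i)$, or $0$ if there is no such block. Put
\[
 |\theta|_{Q_t}^2:=2^t\sum_{r,i}\la_r^2(\theta_{ri}-\bar\theta_{ri})^2,\qquad
 \|\theta\|_\infty:=\max_{r,i}\la_r|\theta_{ri}| .
\]
A $t$-block has mass at least $2^t\la_r^2$, and so
$\|\theta\|_\infty\le2^{-t/2}(|\theta|_{Q_t}+|\theta|_{\tilde V})$. Hence
$\|\theta\|_\infty\le2^{1-t/2}|\theta|_{\Sigma'+Q_t}$ on $\mathcal K$.

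If $\mathcal K\ne\cU$, choose $\ell'\notin\mathcal K$ orthogonal to $\mathcal K$
for the form $\Sigma'+Q_t$, and let $(r_t,i_t)$ be a coordinate at which
$\|\ell'\|_\infty$ is attained; otherwise, choose $(r_t,i_t)$ arbitrarily.
Writing $\theta=\theta_0+\beta\ell'$, with $\theta_0\in\mathcal K$, we have
$|\theta_0|_{\Sigma'+Q_t}\le|\theta|_{\Sigma'+Q_t}$ and
$\|\theta\|_\infty\le2\|\theta_0\|_\infty+\la_{r_t}|\theta_{r_ti_t}|$. Thus the
increasing forms
\[
 |\theta|^2_{R_t}:=\sum_{u=1}^t\bigl(|\theta|_{Q_u}^2+2^u\la_{r_u}^2\theta_{r_ui_u}^2\bigr)
\]
satisfy $\|\theta\|_\infty\le C2^{-t/2}|\theta|_{\Gamma+R_t}$ on all of $\cU$.
In particular, $\Gamma+R_t$ is invertible. If $\tilde x=\tilde A(i,j)$, then
$|\ip\theta{\tilde x}|\le4\|\theta\|_\infty$, and so
\begin{equation}\label{lev}
 \tilde x\T(\Gamma+R_t)^{-1}\tilde x\le C2^{-t}.
\end{equation}

Put $T_0:=I$, $T_{J+1}:=0$ and $T_t:=\Gamma^{1/2}(\Gamma+R_t)^{-1}\Gamma^{1/2}$
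for $1\le t\le J$. This sequence decreases, so
$Wy:=((T_t-T_{t+1})^{1/2}y)_{t=0}^J$ is an isometry from $\cU$ into
$\cH:=\cU^{J+1}$. The entries of $\tilde A$ lie in the range of $\tilde\Sigma$,
and hence in that of $\Gamma$. Define $A:=W\Gamma^{-1/2}\tilde A$, using the
inverse on the range, and $\Psi:=\Gamma^{1/2}W\T$. Then $\Psi\Psi\T=\Gamma$,
and the first four assertions are immediate. Since $|x_{\ge t}|^2$ is the left
side of \eqref{lev}, so is the first part of \eqref{regular}.

Fix $\theta=\theta^{rk}$ and $1\le t\le J$. Let $\theta''$ be the indicator of
the union of the $t$-blocks of class $r$ that lie in $[1,k]$, and let
$\theta':=\theta-\theta''$. Then $|\theta'|_\Gamma^2\le C\la_r^22^t$. Also
$|\theta''|_{R_t}^2\le C\la_r^22^t$, because $|\theta''|_{Q_u}=0$ for $u\le t$.
Hence
\[
 |b_{<t}|^2=\theta\T\bigl(\Gamma-\Gamma(\Gamma+R_t)^{-1}\Gamma\bigr)\theta
 =\min_\phi\bigl(|\theta-\phi|_\Gamma^2+|\phi|_{R_t}^2\bigr)\le C\la_r^22^t .
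\]
Together with $|b|^2=|\theta|_\Gamma^2\le3\la_r^2\min(n,2^{q_r})$, this gives
\eqref{bsize}. Finally, with $z:=(\Gamma+R_t)^{-1}\tilde x$,
\[
 \ip b{x_{<t}}=\ip\theta{\tilde x}-\ip\theta{\Gamma z}
 =\ip{\theta'}{\tilde x}-\ip{\theta'}{\Gamma z}+\ip{\theta''}{R_tz}.
\]
The first term has modulus at most $4\la_r$, as has $\ip bx=\ip\theta{\tilde x}$.
The other two are $O(\la_r)$, by the Cauchy--Schwarz inequality and \eqref{lev}.
\end{proof}

We call $x\in\cH$ \emph{regular} if it satisfies \eqref{regular} for all
$b^{rk}$, with four times the constant found there. Convex combinations of
entries of $A$ are regular, and remain so when their components below a given
level are deleted. So are the expressions $\frac12(x+x'-x''-x''')$ formed from
such vectors. For random vectors in $\cH$, define
\[
 \rho(U,U'):=\inf_{\text{couplings}}\ \max_{r,k}\
 \frac{\|\ip{b^{rk}}{U-U'}\|_{q_r}}{\la_rq_r^2/p}.
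\]

To pass from $\rho$ to $W_p$, call $U$ \emph{tame} if, for each $r$ and each
cell $I$ of class $r$, the variable
$\max_k|\sum_{i\in I,\,i\le k}(\Psi U)_{ri}|$ has $L^{q_r}$ norm at most
$C\la_rq_r$. By \eqref{doob}, $N(B)$ is tame if $B\preceq CI$. For any
$y\in\cU$, we have $\|\Pi y\|_*\le\sum_r\max_k|\ip{\theta^{rk}}y|$. Bound each
maximum by the largest value at the end of a cell, plus the largest oscillation
within a cell. A maximum over at most $2^{q_r}+1$ variables costs only a
constant factor in $L^{q_r}$, and $\sum_r\la_rq_r^2/p\le Cp$. Hence
\begin{equation}\label{convert}
 W_p(\Theta U,\Theta U')\le Cp\,(1+\rho(U,U'))\qquad\text{if $U$ and $U'$ are tame},
\end{equation}
and the same is true given a $\sigma$-field.

The following lemma is the basic step. In it, $\eta=(\eta_\om)$ is a finite
family of non-negative random weights, taking finitely many values, with means
$\mu_\om$. We write $[f]_s:=(\sum\mu_\om|f_\om|^s)^{1/s}$, and assume that
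\begin{equation}\label{weights}
 \Bigl\|\sum_\om(\eta_\om-\mu_\om)f_\om\Bigr\|_q\le
 C\bigl(\sqrt q\,[f]_2+q[f]_q\bigr)\qquad\text{for all $f$ and all $q\ge2$}.
\end{equation}
The analogue of \eqref{positive} then holds too.

\begin{lemma}\label{step}
Let $D_\om$ be regular vectors whose components below level $\tau$ vanish. Put
$B:=\sum\eta_\om D_\om D_\om\T$ and $K:=2^\tau$. Suppose that
$\E B\preceq\kappa^{-1}I$ and $p\le K\le2p\kappa$, for some $\kappa\ge1$. Let
$0<\delta\le1$ and $0\le\beta\le2$. Then, given $\eta$, and with constants
depending only on $\delta$:
\begin{itemize}
\item[\rm(i)] $\rho\bigl(N(\delta I+\beta B),\,N(\delta I+\beta\,\E B)\bigr)\le C\sqrt{p/K}$;
\item[\rm(ii)] if each $\eta_\om\in\{0,1\}$, then
\[
 \rho\Bigl(\sum\eta_\om\e_\om D_\om+N(\delta I+\delta B),\
 N(\delta I+(1+\delta)B)\Bigr)\le C\sqrt{p/K}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The couplings will not depend on $r$ or $k$. Write $b=b^{rk}$, $\la=\la_r$ and
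$q=q_r\ge p$. We must bound the $L^q$ norm of the change in $\ip b\cdot$ by
$C\la q^2(pK)^{-1/2}$.

(i) The matrix
\[
 L:=\sum_\om(\eta_\om-\mu_\om)\sum_t
 \bigl(D_{\om,<t}+\tfrac12D_{\om,t}\bigr)D_{\om,t}\T
\]
satisfies $L+L\T=B-\E B$. Put $B_s:=\delta I+\beta((1-s)B+s\,\E B)$. Given
$\eta$, the linear equation $\dot U_s=-\beta LB_s^{-1}U_s$, started from
$N(B_0)$, has $U_s$ distributed as $N(B_s)$. Then $\ip b{\dot U_s}$ is
conditionally normal, with mean zero and variance at most $C|L\T b|^2$. It is
therefore enough to bound $\|\ip{L\T b}\zeta\|_q$, for an independent standard
Gaussian vector $\zeta$. Now $L\T b=\sum_\om(\eta_\om-\mu_\om)y_\om$, where,
suppressing $\om$,
\[
 y:=\sum_{t\ge\tau}c_tD_t,\qquad c_t:=\ip b{D_{<t}+\tfrac12D_t}.
\]
By \eqref{regular} and \eqref{bsize}, $|c_t|\le C\la$ and
$[c_t]_2^2\le C\kappa^{-1}\la^22^{\min(t,q)}$. Since
$|y|^2\le C\sum_tc_t^22^{-t}$, it follows that
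\begin{equation}\label{ybounds}
 \max_\om|y_\om|^2\le C\la^2/K,\qquad \sum_\om\mu_\om|y_\om|^2\le C\la^2q/\kappa .
\end{equation}
We also need a bound in each fixed direction. For a unit vector $u$, put
$f_t:=c_t\ip{u_t}{D_t}$. Then $[f_t]_1\le C\la\kappa^{-1}2^{t/2}|u_t|$, by the
Cauchy--Schwarz inequality, and $\max_\om|f_t|\le C\la2^{-t/2}|u_t|$. Hence
\begin{equation}\label{weak}
 [\ip uy]_2^2\le2\sum_{t\le t'}[f_t]_1\max_\om|f_{t'}|
 \le\frac{C\la^2}\kappa\sum_{t\le t'}2^{(t-t')/2}|u_t||u_{t'}|\le\frac{C\la^2}\kappa .
\end{equation}
Apply \eqref{weights} to $f=\ip y\zeta$, conditionally on $\zeta$. By Gaussian
concentration, \eqref{ybounds} and \eqref{weak}, the variable $[\ip y\zeta]_2$
has $L^q$ norm at most $C\la\sqrt{q/\kappa}$. By \eqref{ybounds}, the variable
$[\ip y\zeta]_q$ has $L^q$ norm at most
\[
 C\sqrt q\Bigl(\sum\mu_\om|y_\om|^q\Bigr)^{1/q}
 \le C\la\sqrt{q/K}\,(Kq/\kappa)^{1/q}\le C\la\sqrt{q/K},
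\]
because $K/\kappa\le2q$. Thus
$\|\ip{L\T b}\zeta\|_q\le C\la(q\kappa^{-1/2}+q^{3/2}K^{-1/2})$, which suffices.

(ii) Fix $\eta$. Let $H$ be the matrix whose columns are the $D_\om$ with
$\eta_\om=1$, and put $B_*:=\delta I+(1+\delta)B$. Let $O_t$ be the projection
onto $\bigoplus_{u\ge t}\cH_u$ that is orthogonal for the inner product $B_*$,
and put $H_t:=O_t\T H$. Then $H_{J+1}=0$. Also $H_\tau=H$, because $B_*$ leaves
$\bigoplus_{u\ge\tau}\cH_u$ invariant. For any $\phi\in\cH$ and $t\ge\tau$,
\[
 |H_t\T\phi|^2=|O_t\phi|_B^2\le\frac{|\phi|_{B_*}^2}{1+\delta},\qquad
 |\ip{O_t\phi}{D_\om}|\le|O_t\phi|\,|D_{\om,\ge t}|\le C2^{-t/2}|\phi|_{B_*}.
\]
So Lemma~\ref{path} applies to $H_t$ and $H_{t+1}$, with total covariance $B_*$,
$\alpha^2=1/(1+\delta)$ and $\nu=C2^{-t}$. Moreover,
\[
 |(H_t-H_{t+1})\T b|\le|(O_t-O_{t+1})b|_{B_*}\le|b-O_{t+1}b|_{B_*}
 \le|b_{\le t}|_{B_*}.
\]
Since $|b_{\le t}|_B^2=\sum\eta_\om\ip b{D_{\om,\le t}}^2$, the last quantity
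has $L^q$ norm at most $C\la(2^{t/2}+\sqrt q)$, by \eqref{bsize},
\eqref{regular} and \eqref{positive}. The total change is therefore at most
\[
 C\la\sum_{t\ge\tau}q^{3/2}2^{-t}\bigl(2^{t/2}+\sqrt q\bigr)
 \le C\la\bigl(q^{3/2}K^{-1/2}+q^2/K\bigr)\le C\la q^2(pK)^{-1/2}.\qedhere
\]
\end{proof}

The signs to which we apply this lemma arise as follows. Let $A'$ be a centred
array and $M$ a matching, and let $P_MA'$ be the centred array obtained by
averaging the rows within each pair. For $\om=(\{i<i'\},\{j<j'\})$, put
\begin{align*}
 D_\om&:=\tfrac12\bigl(A'(i,j)+A'(i',j')-A'(i,j')-A'(i',j)\bigr),\\
 \eta_\om&:=\one\bigl\{\{i,i'\}\in M,\ \{\pi(i),\pi(i')\}=\{j,j'\}\bigr\}.
\end{align*}
Let $\cF$ be generated by $\eta$ and by the values of $\pi$ on the unmatched
rows. Then $X(P_MA')$ is $\cF$-measurable, and the orders within the pairs are
independent and uniform, given $\cF$. Thus, with $B:=\sum\eta_\om D_\om D_\om\T$,
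\begin{equation}\label{swap}
 X(A')=X(P_MA')+\sum\eta_\om\e_\om D_\om,\qquad
 \cov X(A')=\cov X(P_MA')+\E B .
\end{equation}
The weights satisfy \eqref{weights}, by Lemma~\ref{moments}. We can now prove
the approximation when a Gaussian component is available.

\begin{proposition}\label{smoothed}
For $0<\delta\le1$ and a centred array $A'$, put
\[
 \rho(A'):=\rho\bigl(X(A')+N(2\delta I),\,X^*(A')+N(2\delta I)\bigr).
\]
Then $\rho(P_MA)\le C(\delta)$ for every matching $M$.
\end{proposition}

\begin{proof}
Let $A^m$ be the result of applying $m$ rounds to the rows of $P_MA$, so that
$\cov X(A^m)\preceq4^{-m}I$. Put $\tau_{-1}:=0$ and
$\tau_m:=\lceil\log_2p\rceil+\underline m$ for $m\ge0$, where $\underline m$ is
the largest power of $2$ not exceeding $m$, and $\underline0:=0$. Then
$p2^{m/2}\le2^{\tau_m}\le2p2^m$. We alternately delete components and perform
rounds.

Consider first the deleted part $A':=A^m_{\ge\tau_{m-1}}-A^m_{\ge\tau_m}$. It
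vanishes unless $m$ is $0$ or a power of $2$. For $b=b^{rk}$, the entries
$\ip b{A'(i,j)}$ are bounded by $C\la_r$, and
\[
 \frac1{n-1}\sum_{i,j}\ip b{A'(i,j)}^2\le4^{-m}|b_{<\tau_m}|^2\le C\la_r^2p2^{-m}.
\]
By \eqref{bennett}, $\ip b{X(A')}$ has $L^{q_r}$ norm at most
$C\la_rq_r/(m+1)$, and so has the normal variable $\ip b{X^*(A')}$. Hence
\begin{equation}\label{delete}
 \rho(A^m_{\ge\tau_{m-1}})\le\rho(A^m_{\ge\tau_m})
 +\frac C{m+1}\,\one\{m\in\{0,1,2,4,8,\dots\}\}.
\end{equation}

Next, consider one averaging step $A'\mapsto P_{M_l}A'$ in the round that leads
from $A^m_{\ge\tau_m}$ to $A^{m+1}_{\ge\tau_m}$. Use \eqref{swap}, and apply
Lemma~\ref{step} with $\tau=\tau_m$ and $\kappa=4^m$. Given $\cF$, parts (i),
(ii) and (i) take us successively from
$\sum\eta_\om\e_\om D_\om+N(\delta I+\delta\,\E B)$ to
\[
 \sum\eta_\om\e_\om D_\om+N(\delta I+\delta B),\qquad
 N(\delta I+(1+\delta)B),\qquad N(\delta I+(1+\delta)\E B).
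\]
Add $X(P_{M_l}A')+N(\delta(I-\E B))$ throughout. This shows that
$X(A')+N(2\delta I)$ is within $\rho$-distance $C2^{-m/4}$ of
$X(P_{M_l}A')+N(2\delta I+\E B)$. By the covariance identity in \eqref{swap},
$\rho(A')\le\rho(P_{M_l}A')+C2^{-m/4}$. A round has a bounded number of steps,
and so
\begin{equation}\label{round}
 \rho(A^m_{\ge\tau_m})\le\rho(A^{m+1}_{\ge\tau_m})+C2^{-m/4}.
\end{equation}
The errors in \eqref{delete} and \eqref{round} are summable over $m$, and the
array is zero once $\tau_m>J$.
\end{proof}

It remains to extract a Gaussian component from $X$ itself.

\begin{proof}[Proof of Theorem~\ref{main}]
Let each vertex of the graph $\cE$ of Lemma~\ref{expander} choose a neighbour
uniformly, independently of the other vertices and of $\pi$. Let $M$ consist of
the edges whose ends choose each other. Then $M$ is a matching,
$\pr[e\in M]\ge d^{-2}$ for $e\in\cE$, and the events $\{e\in M\}$ are
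independent for disjoint edges. Apply \eqref{swap} to $A$ and $M$, including $M$
in $\cF$, and put
\[
 \bar X:=\Theta X(P_MA),\qquad \hat\Sigma:=\Theta B\Theta\T,\qquad
 \Sigma_0:=\E\hat\Sigma .
\]
Note that $\E B\preceq I$, and that
\begin{equation}\label{jump}
 \Theta D_\om=\tfrac12\bigl(a(i,j)-a(i,j')\bigr)e_i
 -\tfrac12\bigl(a(i',j)-a(i',j')\bigr)e_{i'} .
\end{equation}
Averaging over $j,j'$, and applying \eqref{poincare} to each column, we obtain
\begin{equation}\label{dominate}
 |\theta|_{\Sigma_0}^2=\sum_{\{i,i'\}\in\cE}\frac{\pr[\{i,i'\}\in M]}{2(n-1)}
 \sum_j\bigl(\theta_ia(i,j)-\theta_{i'}a(i',j)\bigr)^2\ge c\,|\theta|_\Sigma^2 .
\end{equation}
Thus $\Theta\Theta\T\preceq C_1\Sigma_0$, for a universal $C_1\ge1$.

The weights $\eta$ satisfy \eqref{weights}. For $\eta-\E(\eta\mid M)$, use
Lemma~\ref{moments} given $M$, together with $\pr[e\in M]\ge d^{-2}$. For
$\E(\eta\mid M)-\mu$, split the sum according to $M_1,\dots,M_d$, and apply the
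inequality of Pinelis to each of these sums of independent variables. The
weights $\E(\eta\mid M)$ therefore satisfy \eqref{weights} as well.

\medskip\noindent{\it Step 1: replacing the signs.}
Given $\cF$, divide the $\om$ with $\eta_\om=1$ into families, according to the
matching $M_l$ that contains the edge, and the interval $(\la_r/2,\la_r]$ that
contains the larger modulus of the two coefficients in \eqref{jump}. Let
$n_{lr}$ be the size of a family. For each member, one of the four entries in
\eqref{jump} exceeds $\la_r/2$ in modulus, so $\E n_{lr}\le2\cdot2^{q_r}$ by
\eqref{count}. Since $M_l$ is monotone, a partial sum of the coordinates of the
family's contribution is a partial sum of its first coefficients plus a partial
sum of its second coefficients. By Lemma~\ref{walk}, its signs can be replaced
by normal variables, with an error in $\|\cdot\|_*$ whose conditional $q_r$-th
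moment is at most $n_{lr}(C\la_rq_r)^{q_r}$. Do this independently for each
family. As $\sum_r\la_rq_r\le Cp$, we find that
\begin{equation}\label{one}
 W_p\bigl(X,\bar X+N(\hat\Sigma)\bigr)\le Cp .
\end{equation}

\noindent{\it Step 2: making the covariance deterministic.}
We show that
\begin{equation}\label{two}
 W_p\bigl(N(\hat\Sigma),N(\Sigma_0)\bigr)\le Cp\qquad\text{given }\cF .
\end{equation}
Write $N(I+B)=N(I)+\sum\sqrt{\eta_\om}\,g_\om D_\om$, and delete the components
of the $D_\om$ below level $\tau:=\lceil\log_2p\rceil$. The change in
$\ip{b^{rk}}\cdot$ is conditionally normal, with variance
$\sum\eta_\om\ip{b^{rk}}{D_{\om,<\tau}}^2$. By \eqref{bsize}, \eqref{regular}
and \eqref{positive}, the change has $L^{q_r}$ norm at most $C\la_rq_r$. The
same is true for $N(I+\E B)$. Lemma~\ref{step}(i), with $\kappa=\delta=\beta=1$,
now gives $\rho(N(I+B),N(I+\E B))\le C$, given $\cF$.

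Both vectors are tame. Indeed, $\Psi D_\om$ has at most four non-zero
coordinates, so $\Psi B\Psi\T$ is dominated by four times its diagonal. The sum
of this diagonal over a cell of class $r$ has mean at most $4\la_r^2$, and
$L^{q_r}$ norm at most $C\la_r^2q_r$ by \eqref{positive}; now use \eqref{doob}.
Apply \eqref{convert}, and add $N(C_1\Sigma_0-\Theta\Theta\T)$ to both sides,
to obtain
\begin{equation}\label{catalysed}
 W_p\bigl(N(C_1\Sigma_0+\hat\Sigma),\,N((C_1+1)\Sigma_0)\bigr)\le Cp
 \qquad\text{given }\cF .
\end{equation}
To remove the extra term, put $\Sigma(s):=(1-s)\hat\Sigma+s\Sigma_0$. If
$s':=s(1+1/C_1)\le1$, then
\[
 \Sigma(s)=(1-s')\hat\Sigma+\frac s{C_1}(C_1\Sigma_0+\hat\Sigma),\qquad
 \Sigma(s')=(1-s')\hat\Sigma+\frac s{C_1}(C_1+1)\Sigma_0 .
\]
So \eqref{catalysed} and scaling give
$W_p(N(\Sigma(s)),N(\Sigma(s')))\le Cp\sqrt s$, given $\cF$. Summing over
$s=(1+1/C_1)^{-l}$, $l\ge1$, proves \eqref{two}. The same argument, with the
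weights $\E(\eta\mid M)$, shows that
\begin{equation}\label{twoprime}
 W_p\bigl(N(\E(\hat\Sigma\mid M)),N(\Sigma_0)\bigr)\le Cp\qquad\text{given }M .
\end{equation}

\noindent{\it Step 3: the remaining randomness.}
Fix $M$. The vector $X(P_MA)$ is tame. To see this, note that $\Psi X(P_MA)$ is
$X(P_MA^\circ)$ less its mean. Let $f_i(j)$ be the $\ell^1$ norm of the
restriction of $(P_MA^\circ)(i,j)$ to a cell $I$ of class $r$. Then
$f_i\le\la_r$ and $\sum_i\E f_i(\pi(i))\le\sum_{i\in I}2v_{ri}/\la_r\le4\la_r$,
so \eqref{positive} applies. Take $\delta:=1/(2C_1)$, so that
$2\delta\Theta\Theta\T\preceq\Sigma_0$. By \eqref{swap}, $\Theta X^*(P_MA)$ has
covariance $\Sigma-\E(\hat\Sigma\mid M)$. Proposition~\ref{smoothed} and
\eqref{convert} thus give
\begin{equation}\label{three}
 W_p\bigl(\bar X+N(\Sigma_0),\ N(\Sigma-\E(\hat\Sigma\mid M))+N(\Sigma_0)\bigr)\le Cp .
\end{equation}
Since $\bar X$ is $\cF$-measurable, \eqref{one} and \eqref{two} lead from $X$
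to the first vector in \eqref{three}. By \eqref{twoprime}, the second is within
$Cp$ of $N(\Sigma)$.
\end{proof}

\section{A functional limit theorem}
Consider now a sequence of matrices, one for each $n$, and absorb the
normalization into them, so that $s(a)=1$. Let $Y_n$ and $Z_n$ be the
corresponding processes. As in [BJ], put
\[
 f_n(t):=\sum_{i\le nt}v_i,\qquad
 g_n(t,u):=\frac1{n^2}\sum_{i\le nt}\sum_{i'\le nu}\sum_ja(i,j)a(i',j).
\]
Suppose that $f_n\to f$ and $g_n\to g$ pointwise, with $f$ continuous. The proof
of [BJ, Theorem 3.3] shows, from these assumptions alone, that $Z_n$ converges
weakly to a continuous centred Gaussian process $Z_\infty$ with covariance
$f(t\wedge u)-g(t,u)$.

\begin{theorem}\label{limit}
Under these assumptions, $Y_n\to Z_\infty$ weakly in $D[0,1]$ if and only if
\begin{equation}\label{lindeberg}
 \ell_n(\epsilon):=\frac1n\sum_{i,j}a(i,j)^2\one_{\{|a(i,j)|>\epsilon\}}\to0
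 \qquad\text{for every }\epsilon>0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $m_n(\epsilon)$ be the mean of the number of $i$ with $|X_i|>\epsilon$.
Condition \eqref{lindeberg} implies that $m_n(\epsilon)\to0$. So does
convergence to a continuous process: the number in question has second moment
at most $m_n+2m_n^2$, and hence is positive with probability at least
$m_n/(1+2m_n)$. In either case, choose $\epsilon_n\to0$ with
$m_n(\epsilon_n)\to0$; under \eqref{lindeberg}, arrange also that
$\ell_n(\epsilon_n)\to0$.

Use primes for the quantities derived from the row-centred version of
$a\one_{\{|a|\le\epsilon_n\}}$. Then
\[
 \E\sup_t|Y_n(t)-Y_n'(t)|\le2\{m_n(\epsilon_n)f_n(1)\}^{1/2}\to0,\qquad
 L_3'\le8\epsilon_nf_n(1)\to0 .
\]
By Theorem~\ref{main}, $Y_n$ and $Z_n'$ can thus be coupled so that their
uniform distance tends to zero in probability. Under \eqref{lindeberg},
$Z_n-Z_n'\to0$ uniformly, by \eqref{doob} and the linearity of $X^*$. This
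proves sufficiency.

Conversely, if $Y_n\to Z_\infty$, then $Z_n$ and $Z_n'$ both converge to
$Z_\infty$. Being Gaussian, their increments have the same limiting variances.
Divide $[0,1]$ into $l$ equal intervals. By \eqref{Sigma} and the
Cauchy--Schwarz inequality, the variances of the increments of $Z_n$ over these
intervals sum to $f_n(1)\{1+O(1/l+1/n)\}$, and similarly for $Z_n'$. As $l$ is
arbitrary, $f_n(1)-f_n'(1)\to0$. But $f_n(1)-f_n'(1)\ge\ell_n(\epsilon_n)$, and
\eqref{lindeberg} follows.
\end{proof}

\section{Rate of convergence}
Let $d_{LP}$ be the L\'evy--Prokhorov distance for the supremum norm.
Theorem~\ref{main} and Markov's inequality give the following bound at once.

\begin{corollary}\label{prokhorov}
For all $p\ge2$, $d_{LP}(Y,Z)\le Cp\,\Lambda_p^{1/(p+1)}$. In particular,
$d_{LP}(Y,Z)\le C\Lambda_3^{1/4}$.
\end{corollary}

The coupling in Theorem~\ref{main} depends on $p$. For bounded matrices,
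Gaussian isoperimetry allows these couplings to be replaced by a single one.

\begin{theorem}\label{kmt}
Suppose that $|a(i,j)|\le\la$ for all $i,j$, and put $\sigma^2:=L_2$. Then there
is a coupling for which
\[
 \E\exp(c\Delta/\la)\le3\,(e+\sigma/\la)^{1/2}.
\]
Since $\sigma^2\le n\la^2$, the tail bound \eqref{kmttail} follows.
\end{theorem}

\begin{proof}
Take $\la=1$, and put $h:=e+\sigma$ and $G:=N(\Sigma)$. Write $F^s$ for the
closed $s$-neighbourhood of a set $F$ in the norm $\|\cdot\|_*$. Let $0<u<1$,
put $\bar u:=\min(u,1-u)$, and suppose that $\pr[X\in F]\ge u$. Apply
Theorem~\ref{main} with $p:=C_0\log(h/\bar u)$, where $C_0\ge2$ is a large
constant. Since $L_p^{1/p}\le h^{2/p}\le e$, Markov's inequality gives
\[
 \pr[G\in F^{Cp}]\ge u-(\bar u/h)^{C_0}.
\]
Now $\|\Sigma^{1/2}z\|_*\le2h|z|$. With $\Phi$ the standard normal distribution
function, the Gaussian isoperimetric inequality (Ledoux and Talagrand 1991,
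Chapter 1) therefore yields
\[
 \pr[G\in F^{s+2}]\ge\Phi\bigl(\Phi^{-1}(\pr[G\in F^s])+1/h\bigr).
\]
Because $\Phi'\ge c\min(\Phi,1-\Phi)$, this enlargement makes up the deficit
$(\bar u/h)^{C_0}$, if $C_0$ is large enough. Thus
\begin{equation}\label{enlarge}
 \pr[X\in F]\ge u\quad\Longrightarrow\quad\pr[G\in F^{s(u)}]\ge u,\qquad
 s(u):=C_2\log(h/\bar u).
\end{equation}

Put $\phi(s):=e^{s/(2C_2)}$. By Kantorovich duality (Villani 2003, Theorem 1.3),
the minimum of $\E\phi(\|X-G\|_*)$ over couplings is the supremum of
$\E\psi(X)-\E\chi(G)$ over bounded continuous functions that satisfy
$\psi(x)-\chi(y)\le\phi(\|x-y\|_*)$. Apply \eqref{enlarge} to the sets
$\{\psi\ge t\}$. It shows that the upper $u$-quantile of $\psi(X)$ exceeds that
of $\chi(G)$ by at most $\phi(s(u))$. Integrating over $u$ gives
\[
 \E\psi(X)-\E\chi(G)\le\int_0^1(h/\bar u)^{1/2}\,du\le3\sqrt h .\qedhere
\]
\end{proof}

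\begin{remark}\label{sharp}
Two examples, of kinds familiar from the independent case, show that the orders
are best possible. Let $n$ be even and large.

(i) Fix $p>2$ and $0<\epsilon<1$. Let $a$ be the row-centred version of
$n^{-1/2}(-1)^j+\epsilon\one_{\{i=j\le\epsilon n\}}$, and let $s(a)=1$. As
$n\to\infty$, $L_2\to1+\epsilon^3$ and $L_p\to\epsilon^{p+1}$. With probability
tending to $1-e^{-\epsilon}$, $Y$ has a jump larger than $\epsilon/2$, whereas
the largest jump of $Z$ tends to zero in probability. Under any coupling,
therefore, $\pr[\Delta>\epsilon/5]\ge\epsilon/2$ for large $n$. Hence
$W_p(X,N(\Sigma))\ge cL_p^{1/p}$ and $d_{LP}(Y,Z)\ge c\Lambda_p^{1/(p+1)}$.

(ii) Let $a(i,j)=(-1)^j$ and $l:=\lfloor\frac14\log n\rfloor$. The increments of
$S$ over $l$ steps are at most $l$. The process $S^*$ is $\sqrt{n/(n-1)}$ times
a Brownian bridge of length $n$. Its largest increment over disjoint intervals
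of $l$ steps is asymptotic to $\sqrt{2l\log n}>2.8\,l$ in probability. Under any
coupling, $\Delta\ge l/2$ with probability tending to one. So $\log n$ is needed
in \eqref{kmttail}. Taking $p=\log n$ shows that the factor $p$ is needed in
\eqref{mainbound}.
\end{remark}

\begin{remark}
If the rows of $a$ have only uniformly bounded exponential moments, then
$\max|a(i,j)|=O(\log n)$, and Theorem~\ref{kmt} gives an error $O(\log^2n)$. We
have not proved the bound $O(\log n)$ that the independent case suggests for
such unbounded matrices.
\end{remark}

\section{The shape of permutation tableaux}\label{tableaux}
The boundary $\Gamma_n$ of a random permutation tableau of length $n$ is encoded
by the weak exceedances of $\pi$, as explained in [BJ, Section 5]. Put
\[
 \widehat Y_n(t):=n^{-1/2}\Bigl\{\sum_{i\le nt}\one_{\{\pi(i)\ge i\}}-nt(1-t/2)\Bigr\}.
\]
By [BJ, Theorem 5.1], $\widehat Y_n$ converges weakly to the centred Gaussian
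process $\widehat Z$ with covariance
$\frac12t^2(1-u+\frac12u^2)-\frac16t^3$, $t\le u$. We can now give a pathwise
rate.

\begin{corollary}
There is a coupling such that, with probability at least $1-2/n$,
\[
 \sup_{0\le t\le1}|\widehat Y_n(t)-\widehat Z(t)|\le Cn^{-1/2}\log n .
\]
On this event, $n^{-1}\Gamma_n$ lies within distance $Cn^{-1}\log n$ of the curve
\[
 \Bigl(\tfrac12(1-t^2)+n^{-1/2}\{\widehat Z(t)-\widehat Z(1)\},\
 t-\tfrac12t^2+n^{-1/2}\widehat Z(t)\Bigr),\qquad0\le t\le1 .
\]
\end{corollary}

\begin{proof}
Take $a(i,j)=\one_{\{i\le j\}}-1+(i-1)/n$, with
$s(a)^2=(n-1)^{-1}\sum a(i,j)^2=n/6+O(1)$. Then
$Y_n=\sqrt6\,\widehat Y_n+O(n^{-1/2})$ uniformly. Theorem~\ref{kmt} couples
$Y_n$ and $Z_n$ to within $Cn^{-1/2}\log n$, except with probability $1/n$.
Lemma 4.1 of [BJ], whose hypotheses are verified in their Section 5, couples
$Z_n$ and $\sqrt6\,\widehat Z$ to within $C(n^{-1}\log n)^{1/2}$, except with
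probability $1/n$. Gluing gives the first assertion. The second follows because
$n^{-1}\Gamma_n$ is within $O(1/n)$ of the same curve with $\widehat Y_n$ in
place of $\widehat Z$ [BJ, Section 5].
\end{proof}

This replaces the error $o(n^{-1/2})$ of [BJ, Corollary 5.2] by
$O(n^{-1}\log n)$.

\begin{thebibliography}{99}\small
\bibitem{Al} N. Alon (1986). Eigenvalues and expanders. {\it Combinatorica} 6, 83--96.
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e (2008). {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser.
\bibitem{BJ} A. D. Barbour and S. Janson (2009). A functional combinatorial central limit theorem. {\it Electron. J. Probab.} 14, 2352--2370. Numbering as in arXiv:0907.0347.
\bibitem{BRZ} A. D. Barbour, N. Ross and G. Zheng (2024). Stein's method, smoothing and functional approximation. {\it Electron. J. Probab.} 29; arXiv:2106.01564.
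\bibitem{BG} C. Bhattacharjee and L. Goldstein (2016). On strong embeddings by Stein's method. {\it Electron. J. Probab.} 21, no.~15.
\bibitem{Bol} E. Bolthausen (1984). An estimate of the remainder in a combinatorial central limit theorem. {\it Z. Wahrsch. Verw. Gebiete} 66, 379--386.
\bibitem{Bon} T. Bonis (2020). Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. {\it Probab. Theory Related Fields} 178, 827--860.
\bibitem{BY} J. Bourgain and A. Yehudayoff (2013). Expansion in $\mathrm{SL}_2(\R)$ and monotone expanders. {\it Geom. Funct. Anal.} 23, 1--41.
\bibitem{Ch} S. Chatterjee (2012). A new approach to strong embeddings. {\it Probab. Theory Related Fields} 152, 231--264.
\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. {\it Ann. Probab.} 48, 2494--2524.
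\bibitem{FSWW} X. Fang, Z.-Y. Su, J. Wang and X. Wang (2026). Sharp fourth-moment Wasserstein CLT bounds. arXiv:2610.35354.
\bibitem{Ho} W. Hoeffding (1951). A combinatorial central limit theorem. {\it Ann. Math. Statist.} 22, 558--566.
\bibitem{Ka} M. J. Kasprzak (2020). Functional approximations via Stein's method of exchangeable pairs. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 56; arXiv:1710.09263.
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady (1975, 1976). An approximation of partial sums of independent RV's, and the sample DF, I and II. {\it Z. Wahrsch. Verw. Gebiete} 32, 111--131 and 34, 33--58.
\bibitem{LT} M. Ledoux and M. Talagrand (1991). {\it Probability in Banach Spaces}. Springer.
\bibitem{OV} F. Otto and C. Villani (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. {\it J. Funct. Anal.} 173, 361--400.
\bibitem{Pin} I. Pinelis (1994). Optimum bounds for the distributions of martingales in Banach spaces. {\it Ann. Probab.} 22, 1679--1706.
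\bibitem{Pis} G. Pisier (1986). Probabilistic methods in the geometry of Banach spaces. {\it Lecture Notes in Math.} 1206, 167--241. Springer.
\bibitem{S84} A. I. Sakhanenko (1984). Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. {\it Trudy Inst. Mat. (Novosibirsk)} 3, 4--49.
\bibitem{S85} A. I. Sakhanenko (1985). Estimates in an invariance principle. {\it Trudy Inst. Mat. (Novosibirsk)} 5, 27--44.
\bibitem{Vi} C. Villani (2003). {\it Topics in Optimal Transportation}. American Mathematical Society.
\end{thebibliography}
\end{document}
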